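\documentclass[amsmath,amssymb,aps,prb,onecolumn,notitlepage]{revtex4}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Quantum onset of current decay and revival in large rings of Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ring of $N_s$ coupled condensates with $\rho$ bosons per site, prepared in a dynamically unstable state of circular flow. Gross-Pitaevskii simulations by Wozniak, Kroha and Posazhennikova found that such a flow survives for about 70 e-folding times of the current deviation. We determine the delay for the exact Bose-Hubbard dynamics, with error bounds that do not depend on the ring size. Apart from one special value of the interaction, it is $t_c=(2\gamma)^{-1}\ln[\rho\min(N_s,\sqrt{\ln\rho})]+O(1)$, where $\gamma$ is the largest Bogoliubov growth rate. We then follow the current through its nonlinear collapse and prove that it tends to a scaling function of $t-t_c$ when $\rho$ and $N_s$ grow at any relative rate. For strong interaction we obtain this function in closed form. In that regime the first collapse is not chaotic: the current drops, can reverse its direction, and then returns to its initial value.
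\end{abstract}

\maketitle

\section{Introduction}

A ring of Bose-Einstein condensates with the same phase difference $\theta$ across every junction carries a circular current. For $\pi/2<\theta<3\pi/2$ and sufficiently strong repulsion this flow is modulationally unstable \cite{Kivshar,Smerzi,Paraoanu}, and the instability has been observed in moving optical lattices \cite{Fallani}. For applications of such rings one needs to know how long the current lasts and what happens when it breaks down.

Wozniak, Kroha and Posazhennikova \cite{WKP} studied these questions numerically within the Gross-Pitaevskii (GP) approximation. They found that the deviation of the current grows as $e^{\alpha t+b}$ with $b\approx-72$, so that the current collapses at $t\approx70/\alpha$, and they identified this time with the onset of chaos. Both $\alpha$ and $b$ were fitted, and the effect of fluctuations was left open. The uniform flow is, however, an exact solution of the GP equation. Its lifetime is therefore set by the fluctuations that seed the instability.

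Quantum fluctuations are expected to destroy an unstable condensate on a time scale logarithmic in the particle number \cite{Vardi,Han}. Collapses and revivals in lattices were found in GP and truncated Wigner calculations by Polkovnikov \cite{Polkovnikov} and by Shrestha \emph{et al.} \cite{Shrestha1,Shrestha2}, which are the closest precedents for the revival derived below. More recent studies of rings address metastability and thermalization \cite{Rajat,Kolovsky}. The picture of a Gaussian seed that is first amplified linearly and then carried by the nonlinear equation goes back to Suzuki \cite{Suzuki}. In extended systems it has been proved for dissipative classical models \cite{DeMasi,Hairer}. Doubly logarithmic corrections to the escape time are known there and in large-$N$ field theory \cite{Boyanovsky}.

Rigorous results on the many-boson dynamics do not reach the collapse. General derivations of mean-field and Bogoliubov theory \cite{Hepp,LNS} control fixed times, or a small multiple of the logarithm of the particle number. The large-volume norm approximation of Ref.~\cite{PPS} requires a volume much smaller than $\rho^{1/3}$. A recent treatment of the high-density thermodynamic limit concerns compact time intervals \cite{Iterated}, and the bounds of Ref.~\cite{NRS}, which are uniform in time, rely on dispersion of the condensate. We know of no earlier proof that follows an unstable Bose gas to a depletion of order one uniformly in its size.

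Here we give such a proof for the ring. We show that Bogoliubov theory describes the current until the depletion itself ceases to be small, which fixes the onset time up to a bounded error. We then determine the limit of all local number-conserving observables during the nonlinear stage.

Section \ref{model} defines the model, and section \ref{linear} collects the quantities supplied by the linear theory. In section \ref{full} we state the two main results, derive the revival from them, and compare with Ref.~\cite{WKP}. Section \ref{last} contains our conclusions. The proofs are given in Appendices A--D.

\section{Model and equations of motion}
\label{model}

We take $N$ bosons on a ring of $N_s\ge3$ sites with filling $\rho=N/N_s\ge1$,
\begin{equation}
\hat H=-K\sum_j(\hat b_j^\dagger \hat b_{j+1}+\hat b_{j+1}^\dagger \hat b_j)+\frac U2\sum_j\hat b_j^{\dagger2}\hat b_j^2 .
\end{equation}
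As in Ref.~\cite{WKP}, time is measured in units of $\hbar/K$ and $u=U\rho/K>0$. We fix $\theta=2\pi k/N_s$ with integer $k$ and write
\begin{equation}
\kappa=-\cos\theta>0,\qquad h=1/\rho,\qquad \hat a_j=\sqrt h\,e^{-\ii\theta j}\,\hat b_j .
\end{equation}
Initially all $N$ particles occupy the plane wave with winding number $k$, so that $|\Psi(0)\rangle\propto(\sum_j\hat a_j^\dagger)^N|0\rangle$. The state $|\Psi(t)\rangle$ is the exact solution of the Schr\"odinger equation. The circular current is
\begin{equation}
\hat I=\frac1{\ii N}\sum_j(\hat b_j^\dagger\hat b_{j+1}-\hat b_{j+1}^\dagger\hat b_j),\qquad I(t)=\langle\hat I\rangle_t ,
\end{equation}
with $|I(t)|\le2$ and $I(0)=I_0=2\sin\theta$.

Replacing $\hat a_j$ by a complex number $z_j$ and removing a uniform phase rotation gives the GP equation
\begin{equation}
\dot z_j=\ii\left(e^{\ii\theta}z_{j+1}+e^{-\ii\theta}z_{j-1}-2\cos\theta\,z_j\right)-\ii u(|z_j|^2-1)z_j .
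\label{GP}
\end{equation}
The uniform flow is its stationary solution $z_j=1$.

\section{Circular current in the Bogoliubov approximation}
\label{linear}

With $z=1+w$, Eq.~\eqref{GP} reads $\dot w=\mathsf Lw+\mathcal N(w)$, where $\mathsf L$ is real-linear and
\begin{equation}
\mathcal N(w)=-\ii u\left(|w|^2+2w\re w+|w|^2w\right).
\end{equation}
On the Fourier component $e^{\ii qj}$ of the pair $(\re w_j,\im w_j)$, the operator $\mathsf L$ acts as $-\ii\omega_q+M_q$, with
\begin{equation}
M_q=\begin{pmatrix}0&-e_q\\ e_q-2u&0\end{pmatrix},\qquad e_q=2\kappa(1-\cos q),\qquad \omega_q=2\sin\theta\sin q .
\end{equation}
Here $q=2\pi n/N_s$. One has $M_q^2=\lambda_q^2$, which gives the known growth rates \cite{Smerzi,Paraoanu}
\begin{equation}
\lambda_q=\sqrt{e_q(2u-e_q)},\qquad \gamma_q=\re\lambda_q\ge0,\qquad \gamma=\max_q\gamma_q\le u .
\end{equation}

Bogoliubov theory places $u^2\sinh^2(\lambda_qt)/\lambda_q^2$ particles at momentum $\theta+q$ for $q\ne0$. It thus predicts the current $I_0[1-D(t)]$, where
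\begin{equation}
D(t)=\frac{u^2}{N}\sum_q(1-\cos q)\frac{\sinh^2\lambda_qt}{\lambda_q^2}.
\label{D}
\end{equation}
We measure the fluctuations by the late-time form $\delta^2$ of the predicted depleted fraction, and we define $t_c$ as the time at which it reaches one:
\begin{equation}
\delta(t)^2=\frac{u^2}{4\gamma^2N}\sum_qe^{2\gamma_qt},\qquad \delta(t_c)=1 .
\label{delta}
\end{equation}

Throughout the paper we assume $\gamma\ge\gamma_{\min}>0$ and $u\le u_{\max}$. The letters $c$ and $C$ denote positive constants that depend only on these two bounds, unless stated otherwise. In particular they do not depend on $N_s$, $\rho$ or $t$. We write $x\asymp y$ if $x/y$ lies between two such constants.

\section{Circular current of the full many-body system}
\label{full}

\subsection{Onset time of the decay}

\textbf{Result 1.} \emph{For all ring sizes, all fillings and all $t\ge0$, the exact current obeys}
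\begin{equation}
\big|I(t)-I_0[1-D(t)]\big|\le C\,\delta(t)^3 .
\label{R1}
\end{equation}

The proof is in Appendix C. Appendix B shows that $D\le C\delta^2$ at all times, and that $D\asymp\delta^2$ after a transient of bounded length. Suppose that $|\sin\theta|$ is bounded away from zero, so that there is a current to lose. After the transient, Eq.~\eqref{R1} gives $1-I/I_0\asymp\delta^2$ as long as $\delta$ is below a small constant. During the transient $|1-I/I_0|\le C/\rho$. Since $\delta$ grows at least exponentially, it follows that for every sufficiently small fixed $\epsilon$ and large $\rho$, \emph{the current first loses the fraction $\epsilon$ of its value at the time $t_c+O(1)$}. The error depends on $\epsilon$ but is uniform in $N_s$ and $\rho$.

Evaluating the sum in Eq.~\eqref{delta} (Appendix B) gives
\begin{equation}
t_c=\frac1{2\gamma}\ln\Big[\rho\,\min\big(N_s,(\ln\rho)^{1/\nu}\big)\Big]+O(1),\qquad
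\nu=\begin{cases}2,&u\ne4\kappa,\\4,&u=4\kappa.\end{cases}
\label{tc}
\end{equation}
The error is uniform in $N_s$ and in large $\rho$. It is locally uniform in $(u,\kappa)$ within each of the regimes $u<4\kappa$, $u=4\kappa$ and $u>4\kappa$. For small rings $2\gamma t_c=\ln N+O(1)$. For large rings the lifetime saturates, and for $u\neq4\kappa$ it becomes $2\gamma t_c=\ln\rho+\frac12\ln\ln\rho+O(1)$. The physical reason is that the band of dominant modes has width $t^{-1/2}$, so that only the particles on about $\sqrt{t_c}$ sites act together.

\subsection{Nonlinear stage in large rings}

We now fix $u$ and let $\rho\to\infty$ and $N_s\to\infty$ \emph{at an arbitrary relative rate}, with $\theta$ converging to a value in $(\pi/2,3\pi/2)$. In formulas for the limit, $\theta$, $\kappa$, $\gamma$ and $I_0$ stand for their limiting values. The fastest wave number $q_*\in(0,\pi]$ and the associated quantities are
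\begin{equation}
e_{q_*}=e_*=\min(u,4\kappa),\qquad \gamma=\sqrt{e_*(2u-e_*)},\qquad \omega=\omega_{q_*},\qquad e^{-\ii\chi}=\frac{e_*-\ii\gamma}{\sqrt{2ue_*}} .
\end{equation}
For each complex amplitude $A$ the linearized equation has the growing solution
\begin{equation}
v^A_j(s)=e^{\gamma s-\ii\chi}\,\re\big[Ae^{\ii(q_*j-\omega s)}\big].
\label{vA}
\end{equation}
On the infinite chain, Eq.~\eqref{GP} has exactly one solution $Z^A(s)$ with values in $\ell^\infty$ such that
\begin{equation}
\sup_j|Z^A_j(s)-1-v^A_j(s)|=O(e^{2\gamma s})\qquad(s\to-\infty).
\label{ZA}
\end{equation}
It exists for all real $s$. Let $\E_A$ denote the average over $A$, with $\re A$ and $\im A$ independent standard normal variables.

\textbf{Result 2.} \emph{Let $P$ be a number-conserving polynomial in finitely many $\hat a_j$ and $\hat a_j^\dagger$. In the above limit, uniformly for $s$ in bounded intervals,}
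\begin{equation}
\langle P(\hat a^\dagger,\hat a)\rangle_{t_c+s}\longrightarrow\E_A\,P\big(\overline{Z^A(s)},Z^A(s)\big).
\label{R2}
\end{equation}
\emph{In particular,}
\begin{equation}
I(t_c+s)\longrightarrow\mathcal I(s)=2\,\E_A\im\big[e^{\ii\theta}\,\overline{Z^A_0(s)}\,Z^A_1(s)\big].
\end{equation}
\emph{If in addition $N_s/\sqrt{\ln\rho}\to\infty$, the quantum variance of $\hat I$ at time $t_c+s$ tends to zero.}

The construction of $Z^A$ and the proof are in Appendix D. There is no smallness condition on $s$ or on the depletion. Locally, all the quantum fluctuations of the ring reduce to one Gaussian amplitude. The last statement means that in a sufficiently large ring a single measurement of the current returns $\mathcal I(s)$.

\subsection{Current revival and coherence}

For $u\ge4\kappa$ the function $\mathcal I$ can be computed exactly. Here $q_*=\pi$ and $\omega=0$, so $v^A$ has period two and depends only on $X=\re A$. By uniqueness the same holds for $Z^A$. Equation \eqref{GP} then reduces to the integrable nonlinear dimer \cite{Kenkre}.

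Number conservation allows us to write $|Z_0^A|^2=1+\eta$ and $|Z_1^A|^2=1-\eta$. With $\zeta=\overline{Z_0^A}Z_1^A$ we find
\begin{equation}
\dot\eta=4\kappa\im\zeta,\qquad \dot\zeta=2\ii\eta(u\zeta-2\kappa).
\end{equation}
The quantity $\re\zeta+u\eta^2/4\kappa$ is conserved, and it equals $1$ at $s=-\infty$. Hence $\ddot\eta=\gamma^2\eta-2u^2\eta^3$, where $\gamma^2=8\kappa(u-2\kappa)$. Its nonzero solutions that vanish at $s=-\infty$ give
\begin{equation}
\eta=\pm\frac\gamma u\sech\gamma(s-s_0),\qquad \re\zeta=1-\beta\sech^2\gamma(s-s_0),\qquad \beta=2-\frac{4\kappa}{u}.
\end{equation}
Equation \eqref{ZA} requires $\eta\simeq2\sqrt{2\kappa/u}\,Xe^{\gamma s}$ at early times, which fixes $e^{-2\gamma s_0}=X^2/2\beta$. With $x=\sqrt\beta\,e^{-\gamma s}$ we obtain
\[
\sech^2\gamma(s-s_0)=\frac{8x^2X^2}{(2x^2+X^2)^2}=2x\frac{\partial}{\partial x}\frac{2x^2}{2x^2+X^2}.
\]
The Gaussian average of the last fraction is $\sqrt\pi\,xe^{x^2}\erfc x$, while $\im\zeta$ is odd in $X$. Therefore
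\begin{equation}
\mathcal I(s)=I_0\Big[1-\beta\,\Phi\big(\sqrt\beta\,e^{-\gamma s}\big)\Big],\qquad
\Phi(x)=2\sqrt\pi\,x(1+2x^2)e^{x^2}\erfc x-4x^2 .
\label{closed}
\end{equation}

For large $x$ one has $\Phi\simeq2/x^2$, so $\mathcal I\simeq I_0(1-2e^{2\gamma s})$ at early times, in agreement with Result 1. Since $\Phi(1/2)=0.6369\ldots>5/8$, the current reverses its direction whenever $u\ge10\kappa$. For small $x$ one has $\Phi\simeq2\sqrt\pi\,x$, and thus
\begin{equation}
\mathcal I(s)\simeq I_0\big[1-2\sqrt\pi\,\beta^{3/2}e^{-\gamma s}\big]\qquad(s\to+\infty).
\end{equation}
\emph{In the limit, the current revives completely, however fast the ring grows with $\rho$.}

Result 2 also determines the first-order coherence, for every $u$. Uniqueness gives $Z^A_m=Z_0^{A\exp(\ii q_*m)}$. Expanding $Z_0^A$ in a Fourier series in $\arg A$ and averaging, we get at each fixed distance $m$
\begin{equation}
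g^{(1)}_m=\rho^{-1}\langle\hat b_j^\dagger\hat b_{j+m}\rangle_{t_c+s}\longrightarrow\sum_{n\in\mathbb Z}p_n(s)\,e^{\ii(\theta+nq_*)m}.
\end{equation}
Here $p_n\ge0$ is the mean square modulus of the $n$th Fourier coefficient, and $\sum_np_n=g_0^{(1)}=1$. The limiting coherence is almost periodic in $m$ and does not decay. The current changes because particles move into sharp peaks at the momenta $\theta+nq_*$. For $u\ge4\kappa$ one has $|g_m^{(1)}|\to1$ at every even $m$ throughout the collapse.

\subsection{Comparison with Gross-Pitaevskii simulations}

Results 1 and 2 also hold for averages over solutions of Eq.~\eqref{GP} with $z_j(0)=1+\xi_j$, where the $\xi_j$ are independent circular Gaussian variables of variance $\varepsilon^2$. One only has to set $\rho=1/(2\varepsilon^2)$ (see the end of Appendix C). For a given ring the parameters of Ref.~\cite{WKP} are then
\begin{equation}
\alpha=2\gamma,\qquad b=\ln\varepsilon^2+O(1).
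\end{equation}
For $N_s=20$, $k=6$ and $u=0.25,\,0.5,\,1$, the formula for $\gamma$ gives $2\gamma=0.50,\,0.99,\,2.00$. The slopes fitted in Ref.~\cite{WKP} are $0.5,\,0.98,\,1.98$. The disagreement with linear theory reported there comes from comparing with the mode $q=2\pi/N_s$, which is in general not the fastest one.

The reported intercept $b=-72.34\pm1.51$ matches $\ln\varepsilon^2=-72.09$ for the double-precision accuracy $\varepsilon=2^{-52}$. Rounding errors are not Gaussian initial noise, so this identification is an interpretation and not a proof. It strongly suggests that the factor 70 reflects the arithmetic. For the quantum ring Eq.~\eqref{delta} gives $2\gamma t_c\le\ln4N$, which is below $11.3$ for $\rho=1000$ and $N_s=20$.

\section{Conclusions and discussion}
\label{last}

We derived the lifetime of an unstable circular current from the many-body Schr\"odinger equation, for rings of any size. Equations \eqref{delta} and \eqref{tc} replace the empirical rule $70/\alpha$ and contain no fitted parameter. For large rings we also obtained the nonlinear stage of the decay. It preserves local coherence, and for $u\ge4|\cos\theta|$ it is the single pulse \eqref{closed}. In that regime a permanent loss of the current can occur only after a further delay that diverges with $\rho$.

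The results have limits. The constants are not optimized, and the stability boundary $\gamma\to0$ is excluded. Result 2 comes without a rate, and we expect the convergence to be slow because the amplitude $A$ varies over only about $\sqrt{\ln\rho}$ sites. These variations presumably seed later pulses and, eventually, chaos. Determining that second time scale remains open.

\section*{Appendix A: Exact phase-space equations}

Let $\E_t$ be the average over $z\in\mathbb C^{N_s}$ with the Husimi density $(\pi h)^{-N_s}|\langle z|\Psi(t)\rangle|^2$, where $\hat a_j|z\rangle=z_j|z\rangle$. This is a translation-invariant probability measure, and its moments are the antinormally ordered expectation values. We write $\|\cdot\|_{L^p}$ for the corresponding norms. For smooth $F$ with polynomially bounded derivatives,
\begin{equation}
\frac{d}{dt}\E_tF=\E_t\big[\dot F+h\mathcal DF\big],\qquad \mathcal D=\frac u2\sum_j(r_j\partial_{r_j}+3)\partial_{\varphi_j},
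\label{husimi}
\end{equation}
where $z_j=r_je^{\ii\varphi_j}$ and $\dot F$ is the derivative along Eq.~\eqref{GP}.

Equations of this type are standard \cite{Milburn}. To verify Eq.~\eqref{husimi}, note that hopping transports coherent states classically, and that adding a multiple of the particle number to $\hat H$ has no effect. For the interaction,
\[
\ii\Big[\frac u{2h}\hat a^{\dagger2}\hat a^2,\hat a^m\hat a^{\dagger n}\Big]=\ii u(n-m)\Big(\hat a^{m+1}\hat a^{\dagger(n+1)}-\frac h2(m+n+3)\hat a^m\hat a^{\dagger n}\Big).
\]
This proves Eq.~\eqref{husimi} for polynomials. The density is a Gaussian times a polynomial, so it obeys the adjoint equation pointwise, and the general case follows. We will use the chain rule
\begin{equation}
\mathcal D\,g(F)=g'(F)\mathcal DF+g''(F)\Gamma(F),\qquad \Gamma(F)=\frac u2\sum_j(r_j\partial_{r_j}F)(\partial_{\varphi_j}F).
\label{chain}
\end{equation}

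\emph{Local variables.} A state of fixed $N$ has no definite global phase, so we work with phase-invariant variables. With $\nabla z_j=z_{j+1}-z_j$, set
\[
\eta_j=|z_j|^2-1,\quad \zeta_j=\bar z_jz_{j+1},\quad \sigma_j=\im\zeta_j,\quad y_j=(\eta_j,\sigma_j),\quad J_j=2\im(e^{\ii\theta}\zeta_j),
\]
\[
V_j=\eta_j^2+|\nabla z_j|^2,\qquad W_j=\sum_{|l-j|\le2}V_l .
\]
Then $I(t)=\E_tJ_0$ exactly. For all $z$,
\begin{gather}
\re\zeta_j=1+\tfrac12\big(\eta_j+\eta_{j+1}-|\nabla z_j|^2\big),\label{id1}\\
|\zeta_j-1|^2\le C(V_j+V_{j+1}),\label{id2}\\
V_j\le C(|y_j|^2+|y_{j+1}|^2)+V_j^2.\label{id3}
\end{gather}
For Eq.~\eqref{id2}, use $\zeta_j-1=\eta_j+\bar z_j\nabla z_j$ if $|z_j|\le2$. Otherwise $\eta_j\ge3$, and $|\zeta_j-1|\le2+(\eta_j+\eta_{j+1})/2$ suffices. Equation \eqref{id3} follows from $(1+\eta_j)|\nabla z_j|^2=\sigma_j^2+\frac14(\nabla\eta_j-|\nabla z_j|^2)^2$.

Equation \eqref{GP} gives
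\begin{equation}
\dot\eta_j=J_{j-1}-J_j,\qquad
\dot\zeta_j=-\ii u\zeta_j\nabla\eta_j+\ii e^{\ii\theta}(\bar z_jz_{j+2}-\bar z_{j-1}z_{j+1})-\ii e^{-\ii\theta}\nabla\eta_j .
\label{eom}
\end{equation}
Insert $\bar z_jz_{j+2}=\zeta_j+\zeta_{j+1}-|z_{j+1}|^2-\overline{\nabla z_j}\nabla z_{j+1}$ and use Eqs.~\eqref{id1} and \eqref{id2}. This yields, again for all $z$,
\begin{equation}
\dot y=\mathsf Ay+R,\qquad |R_j|\le CW_j .
\label{ylin}
\end{equation}
With the lattice Laplacian $\Delta$, the linear part is
\begin{align*}
(\mathsf Ay)^\eta_j&=-\sin\theta\,(\eta_{j+1}-\eta_{j-1})+2\kappa(\sigma_j-\sigma_{j-1}),\\
(\mathsf Ay)^\sigma_j&=-\sin\theta\,(\sigma_{j+1}-\sigma_{j-1})-\big(u+\tfrac\kappa2\Delta\big)\nabla\eta_j .
\end{align*}
The linearization of $y$ at $z=1$ is $(\mathsf Tw)_j=(2\re w_j,\im\nabla w_j)$, and $\mathsf{AT}=\mathsf{TL}$.

The operator $\mathcal D$ annihilates $\zeta_j$ and every function of the moduli. Hence $\mathcal Dy_j=0$ and $\mathcal DV_j=0$. Moreover,
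\begin{equation}
|\dot V_j|\le CW_j,\qquad |\Gamma(V_j)|=2u\,\big|\sigma_j[\nabla\eta_j-2\eta_j(1+\eta_j)]\big|\le C(W_j+W_j^2).
\label{Vdot}
\end{equation}
For the first bound, $|\dot\eta_j|\le C\sqrt{W_j}$ by Eq.~\eqref{id2}. In $d|\nabla z_j|^2/dt$ the hopping terms are bounded by $CW_j$, and the interaction contributes $-2u\sigma_j\nabla\eta_j$.

\emph{Initial state.} At $t=0$ the condensate mode holds $N$ quanta and all other modes are empty. Thus $z_j=e^{\ii\phi}(r+\xi_j-\xi_{\rm av})$ in distribution. Here $\phi$ is uniform and $Nr^2$ is a sum of $N+1$ independent unit exponential variables. The $\xi_j$ are independent circular Gaussian variables of variance $h$, and $\xi_{\rm av}$ is their average over the ring.

For integer $p\ge2$ with $ph\le1$, Gaussian moment bounds and Bernstein's inequality show that $\xi_j$, $\xi_{\rm av}$ and $r^2-1$ have $L^{4p}$ norms at most $C\sqrt{ph}$. Let $\langle f,y\rangle=\sum_j(f_j^\eta\eta_j+f_j^\sigma\sigma_j)$ and $\langle G,w\rangle=\sum_j\re(\bar G_jw_j)$. Expanding $y$, we obtain
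\begin{equation}
\Big\|\langle f,y\rangle-\langle\mathsf T^Tf,\xi\rangle-(r^2-1-2\re\xi_{\rm av})\sum_jf^\eta_j\Big\|_{L^{2p}}\le Cph\|f\|_1 .
\label{init}
\end{equation}

\emph{A rough growth bound.} Let $m_p(t)=(\E_tV_0^p)^{1/p}$. The preceding bounds give $m_p(0)\le Cph$. Equations \eqref{husimi}, \eqref{chain} and \eqref{Vdot}, with H\"older's inequality and translation invariance, give
\[
\frac{d}{dt}m_p^p\le Cp\,m_p^p+Chp^2(m_p^{p-1}+m_p^p).
\]
For $ph\le1$ this means $\dot m_p\le C(m_p+ph)$. Hence, with $C$ independent of $p$,
\begin{equation}
m_p(t+t')\le e^{Ct'}[m_p(t)+ph]\qquad(t'\ge0).
\label{rough}
\end{equation}

\section*{Appendix B: Estimates for the linearized dynamics}

Let $S(t)=N_s^{-1}\sum_qe^{2\gamma_qt}$, so that $\delta^2\asymp hS$ and $\delta^2\ge h/4$. Since $\lambda_q^2$ is Lipschitz in $q$, a fraction at least $c$ of the modes has $\gamma_q\ge3\gamma/4$. This and Chebyshev's sum inequality give
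\begin{equation}
S(t)\ge ce^{3\gamma t/2},\qquad S(t+t')\ge S(t)S(t').
\label{S}
\end{equation}

The Fourier symbols of both $\mathsf L$ and $\mathsf A$ have the form $-\ii\omega_q+B_q$, with $\|B_q\|\le C$ and $B_q^2=\lambda_q^2$. Thus $e^{tB_q}=\cosh\lambda_qt+B_q\sinh(\lambda_qt)/\lambda_q$. Its norm is always at most $C(1+t)e^{\gamma_qt}$, and it is at most $Ce^{\gamma_qt}$ if $\gamma_q\ge\gamma/2$. By Eq.~\eqref{S},
\begin{equation}
N_s^{-1}\sum_q\|e^{tB_q}\|^2\le CS(t),\qquad \max_q\|e^{tB_q}\|\le Ce^{\gamma t}.
\label{symbol}
\end{equation}
The same estimate gives $D\le C\delta^2$. Conversely, the modes with $\gamma_q\ge\gamma/2$ have $1-\cos q\ge c$, and after a bounded time they carry at least half of $S(t)$. So $D\ge c\delta^2$ after a bounded time.

By Parseval's identity, the convolution kernels of $e^{t\mathsf A}$ and $e^{t\mathsf L}$ have $\ell^2$ norm at most $C\sqrt{S(t)}$. Both generators have range at most two, and their $\ell^1$ operator norms are bounded by a constant $C_0$. The part of a kernel beyond distance $2n$ therefore has $\ell^1$ norm at most $C\sum_{l>n}(C_0t)^l/l!$, which is bounded for $n=\lceil eC_0t\rceil$. The Cauchy-Schwarz inequality on the remaining sites gives
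\begin{equation}
\|\text{kernel}\|_1\le C\sqrt{(1+t)S(t)}\le C\sqrt{1+t}\;e^{\gamma t}.
\label{l1}
\end{equation}
The last bound also holds on the infinite chain, by the same argument.

Fix $t$ and a vector $f$ with $\|f\|_1\le1$, and let $f(s)=e^{(t-s)\mathsf A^T}f$ for $0\le s\le t$. By Eq.~\eqref{S} we have $S(t-s)\le S(t)/S(s)$ and $\delta(s)^2\le\delta(t)^2/S(t-s)$. The kernel bounds then give
\begin{align}
h\|f(0)\|_2^2+h\int_0^t\|f(s)\|_2^2\,ds&\le C\delta(t)^2,\label{int2}\\
h\|f(0)\|_1+\int_0^t\|f(s)\|_1\,\delta(s)^2ds&\le C\delta(t)^2.\label{int1}
\end{align}
The sum $\sum_jf_j^\eta(s)$ does not depend on $s$, because $\mathsf A$ annihilates constant sequences.

To derive Eq.~\eqref{tc}, let $\gamma_\infty$ be the maximum of $\gamma_q$ over all real $q$. Let $d_q$ be the distance from $q$ to the nearest maximum point. The identity $\lambda_q^2=u^2-(u-e_q)^2$ shows that $\gamma_\infty-\gamma_q\asymp d_q^\nu$, locally uniformly in each of the three regimes. In particular $\gamma_\infty-\gamma\le CN_s^{-\nu}$, so all but a bounded number of modes satisfy $\gamma-\gamma_q\ge cd_q^\nu$. This gives the upper bound in
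\begin{equation}
\sum_qe^{2(\gamma_q-\gamma)t}\asymp1+N_st^{-1/\nu}\qquad(t\ge1).
\label{laplace}
\end{equation}
The lower bound comes from the fastest mode and from the modes with $d_q\le t^{-1/\nu}$. With $\nu=2$ it holds uniformly across all regimes, since $\gamma_\infty-\gamma_q\le Cd_q^2$ in every case. Equations \eqref{delta} and \eqref{laplace}, together with $t_c\asymp\ln\rho$, give Eq.~\eqref{tc}.

\section*{Appendix C: Fluctuations up to the onset time}

\emph{Sharp moment bound.} We claim that there are constants $\Lambda\ge1$ and $0<\epsilon_0\le1/8$ such that, for all integers $p\ge2$,
\begin{equation}
m_p(t)\le\Lambda p\,\delta(t)^2\qquad\text{whenever}\quad p\,\delta(t)^2\le\epsilon_0 .
\label{sharp}
\end{equation}
The condition implies $2ph\le1$. The proof is a bootstrap of the kind used for classical nonlinear instabilities \cite{Guo,Grenier}. The additional difficulty is that $m_p$ is driven by $m_{2p}$. We close this hierarchy by taking the higher moment from a slightly earlier time.

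By Eq.~\eqref{S} there is a constant $\tau$ with $\delta(s-\tau)^2\le\delta(s)^2/2$ for all $s\ge\tau$. We prove Eq.~\eqref{sharp} for $t\le n\tau$ and all $p$ by induction on $n$. Let $p\delta(t)^2\le\epsilon_0$ and $s\le t$. If $s\le\tau$, apply Eq.~\eqref{rough} from time zero. If $s>\tau$, then $2p\delta(s-\tau)^2\le\epsilon_0$, so the induction hypothesis bounds $m_{2p}(s-\tau)$, and we apply Eq.~\eqref{rough} from that time. In both cases
\begin{equation}
m_{2p}(s)\le C_1\Lambda p\,\delta(s)^2\le1,
\label{m2p}
\end{equation}
provided $C_1\Lambda\epsilon_0\le1$. In this part of the proof the constants do not depend on $\Lambda$ or $\epsilon_0$.

Consider $Y_s=\langle f(s),y\rangle$ in the state at time $s$, and put $G(s)=\mathsf T^Tf(s)$. Explicitly, $G_j=2f_j^\eta+\ii(f_{j-1}^\sigma-f_j^\sigma)$. Direct differentiation gives
\[
\Gamma(Y_s)=\frac u2\sum_j\big[2f_j^\eta(1+\eta_j)+f_j^\sigma\sigma_j+f_{j-1}^\sigma\sigma_{j-1}\big]\big[f_{j-1}^\sigma\re\zeta_{j-1}-f_j^\sigma\re\zeta_j\big].
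\]
Its value at $z=1$ is $\Gamma_0(s)=\frac u2\sum_j\re G_j(s)\im G_j(s)$. By Eqs.~\eqref{id2} and \eqref{m2p},
\begin{equation}
|\Gamma_0(s)|\le C\|f(s)\|_2^2,\qquad \|\Gamma(Y_s)-\Gamma_0(s)\|_{L^p}\le C\|f(s)\|_2^2\sqrt{m_p(s)} .
\label{Gam}
\end{equation}
The time dependence of $f(s)$ cancels the linear term in Eq.~\eqref{ylin}, so that
\begin{equation}
\frac d{ds}\E_sg(Y_s)=\E_s\big[g'(Y_s)\langle f(s),R\rangle+h\,g''(Y_s)\Gamma(Y_s)\big].
\label{gY}
\end{equation}

Take $g(Y)=Y^{2p}$ and let $x(s)=\|Y_s\|_{L^{2p}}$. H\"older's inequality gives
\[
\frac{d}{ds}x^2\le C\|f(s)\|_1\,m_{2p}(s)\,x+Cph\|f(s)\|_2^2 .
\]
Equations \eqref{init}, \eqref{int2} and \eqref{int1} give $x(0)\le C\sqrt p\,\delta(t)$. Integrating with the help of Eqs.~\eqref{int2}, \eqref{int1} and \eqref{m2p}, we find
\begin{equation}
\sup_{s\le t}x(s)\le C\sqrt p\,\delta(t)+C\Lambda p\,\delta(t)^2 .
\label{xbound}
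\end{equation}
Now choose $Y_t=\eta_0$ and $Y_t=\sigma_0$. Equations \eqref{id3} and \eqref{m2p} yield
\[
m_p(t)\le C\|y_0\|_{L^{2p}}^2+m_{2p}(t)^2\le C_2(1+\Lambda^2\epsilon_0)\,p\,\delta(t)^2 .
\]
We take $\Lambda=\max(1,2C_2)$, and then $\epsilon_0$ so small that $\Lambda^2\epsilon_0\le1$ and $C_1\Lambda\epsilon_0\le1$. This completes the induction.

\emph{Gaussian statistics.} Let $2\delta(t)^2\le\epsilon_0$ and $\sum_jf_j^\eta=0$. Write $\delta=\delta(t)$ and $G=\mathsf T^Tf$. We claim that
\begin{equation}
\E_tY_t^2=\Sigma_t(G)+O(\delta^3),\qquad \E_te^{\ii Y_t/\delta}=e^{-\Sigma_t(G)/2\delta^2}+O(\delta),
\label{gauss}
\end{equation}
where
\begin{equation}
\Sigma_t(G)=\frac h4\Big(\|G\|_2^2+\|e^{t\mathsf L^T}G\|_2^2\Big).
\label{Sigma}
\end{equation}
Here $\|f\|_1$ may be any fixed number, on which the errors then depend.

By Eqs.~\eqref{init} and \eqref{int1}, $Y_0$ differs by $O(\delta^2)$ in $L^2$ from a centered Gaussian variable of variance $\frac h2\|G(0)\|_2^2\le C\delta^2$. Use Eq.~\eqref{gY} with $g=Y^2/\delta^2$ and with $g=e^{\ii Y/\delta}$. By Eqs.~\eqref{sharp}, \eqref{xbound} and \eqref{int1}, the term containing $R$ has time integral $O(\delta)$ in absolute value. By Eqs.~\eqref{Gam} and \eqref{int2}, the same is true of the error made in replacing $\Gamma$ by $\Gamma_0$.

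What remains are scalar linear differential equations, and $h\delta^{-2}\int_0^t|\Gamma_0|\,ds\le C$. Solving them gives Eq.~\eqref{gauss} with the variance $\frac h2\|G(0)\|_2^2+2h\int_0^t\Gamma_0\,ds$. Finally, $G(s)=e^{(t-s)\mathsf L^T}G$, and the hopping part of $\mathsf L$ is antisymmetric. Hence $d\|G(s)\|_2^2/ds=8\Gamma_0(s)$, and the variance equals \eqref{Sigma}.

\emph{Proof of Result 1.} If $2\delta(t)^2>\epsilon_0$, Eq.~\eqref{R1} follows from $|I|\le2$ and $D\le C\delta^2$. Otherwise we average Eq.~\eqref{eom}. The hopping terms vanish by translation invariance, and $\mathcal D\zeta_j=0$. With Eq.~\eqref{id1} we get the exact relation
\begin{equation}
\dot I=uI_0\,\E_t[\sigma_0\nabla\eta_0]-u\kappa\,\E_t\big[\nabla\eta_0\,|\nabla z_0|^2\big].
\end{equation}
The last term is $O(\delta^3)$ by Eq.~\eqref{sharp}. Polarizing the first relation in Eq.~\eqref{gauss} gives
\[
\E_t[\sigma_0\nabla\eta_0]=\frac1N\sum_q(1-\cos q)\big(e^{tM_q}e^{tM_q^T}\big)_{12}+O(\delta^3).
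\]
The matrix element equals $-2u\cosh(\lambda_qt)\sinh(\lambda_qt)/\lambda_q$. Thus $\dot I=-I_0\dot D+O(\delta^3)$. Equation \eqref{S} implies $\int_0^t\delta(s)^3ds\le C\delta(t)^3$, which proves Eq.~\eqref{R1}.

\emph{Classical noise.} For Eq.~\eqref{GP} with initial noise of variance $\varepsilon^2=h/2$, delete $\mathcal D$ and $\Gamma$, and set $r=1$ and $\xi_{\rm av}=0$ in Eq.~\eqref{init}. All estimates remain valid. The only change is that the term $\|G\|_2^2$ is absent from Eq.~\eqref{Sigma}. That term contributes neither to $\E_t[\sigma_0\nabla\eta_0]$ nor to the limit below.

\section*{Appendix D: Limit of the nonlinear stage}

In this appendix constants may also depend on the order $p$ of a moment and on an arbitrary fixed upper bound $s_1$ for $s$. On the infinite chain we use the norm of $\ell^\infty$ and, for random sequences, the norms $|\!|\!|w|\!|\!|_p=\sup_j\|w_j\|_{L^p}$. Equation \eqref{l1} bounds $e^{t\mathsf L}$ in each of them. It has the following consequence.

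\medskip\noindent
($*$) \emph{A solution of $\dot v=\mathsf Lv$ whose norm is $O(e^{\gamma's})$ as $s\to-\infty$, with $\gamma'>\gamma$, vanishes.}
\medskip

\noindent Indeed, $v(s)=e^{(s-s')\mathsf L}v(s')$, and the right-hand side tends to zero as $s'\to-\infty$.

\emph{1. Construction of $Z^A$.} Consider the equation
\begin{equation}
w(s)=v(s)+\int_{-\infty}^se^{(s-s')\mathsf L}\mathcal N(w(s'))\,ds'
\label{duhamel}
\end{equation}
with $v=v^A$ and $|A|\le A_0$. For sufficiently negative $s_2$, its right-hand side is a contraction on the ball $\sup_{s\le s_2}e^{-\gamma s}\|w(s)\|_\infty\le2A_0$. The fixed point depends continuously on $A$, and $Z^A=1+w$ satisfies Eq.~\eqref{ZA}. It extends to all $s$, since Eq.~\eqref{GP} implies $d|z_j|/ds\le|z_{j-1}|+|z_{j+1}|$. By ($*$), every solution satisfying Eq.~\eqref{ZA} obeys Eq.~\eqref{duhamel}, which proves uniqueness.

\emph{2. Passage to classical trajectories.} We follow the strategy of describing a mean-field limit by a Liouville equation \cite{Ammari}. Since $t_c\to\infty$, the normalized weights $e^{2\gamma_qt_c}/\sum_{q'}e^{2\gamma_{q'}t_c}$ concentrate at $\pm q_*$. This holds at any relative rate of $N_s$ and $\rho$, because each neighborhood of $q_*$ eventually contains a fixed positive fraction of the modes. Hence $\delta(t_c+s)\to e^{\gamma s}$.

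For fixed $p$ and large $\rho$, Eq.~\eqref{sharp} applies until a bounded time before $t_c$, and Eq.~\eqref{rough} covers the rest. Therefore $m_p(t)\le C\delta(t)^2$ for all $t\le t_c+s_1$.

Extend $z$ periodically to $\mathbb Z$. The moment bounds make the Husimi measures at times $t_c+s$ tight on $\mathbb C^{\mathbb Z}$, and Eq.~\eqref{husimi} makes local averages equicontinuous in $s$. Every subsequence thus has a further subsequence converging to a weakly continuous family $\mu_s$. The convergence includes all local moments and is locally uniform in $s$. The term $h\mathcal D$ disappears, so $\mu_s$ solves the Liouville equation of Eq.~\eqref{GP}. In $L^p(\mu_s)$, the variable $V_j$ is $O(e^{2\gamma s})$ and the right-hand side of Eq.~\eqref{GP} is $O(e^{\gamma s})$, uniformly in $j$.

We now use the superposition principle in $\mathbb R^\infty$ (Theorem 7.1 of Ref.~\cite{AT}). Suppose that a weakly continuous family of probability measures on $\mathbb R^\infty$, indexed by times in $(0,T)$, solves the continuity equation on cylinder test functions. Suppose also that each component of the vector field is integrable in space and time. Then the measures are the marginals of a random path that is continuous on $[0,T]$ and whose components are absolutely continuous and solve the differential equation.

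These assumptions hold in the time variable $e^{\gamma s}$. We obtain a random solution $z(s)$ of Eq.~\eqref{GP} with law $\mu_s$, which has a limit at $s=-\infty$. There all $V_j$ vanish, so $z_j(-\infty)=e^{\ii\phi}$ for one random phase $\phi$. We divide $z$ by this phase, which does not affect number-conserving observables. Integrating Eq.~\eqref{GP} from $-\infty$ shows that $w=z-1$ obeys $|\!|\!|w(s)|\!|\!|_p\le Ce^{\gamma s}$ for every $p$. Define $v$ by Eq.~\eqref{duhamel}. Then
\begin{equation}
\dot v=\mathsf Lv,\qquad |\!|\!|w(s)-v(s)|\!|\!|_p\le Ce^{2\gamma s}.
\label{wv}
\end{equation}

\emph{3. Identification of the seed.} Let $G$ be finitely supported with $\sum_jG_j=0$. Then $G=\mathsf T^Tf$ for a finitely supported $f$ with $\sum_jf_j^\eta=0$. The projector onto the growing eigenvector of $M_{q_*}$ is
\[
\frac12\Big(1+\frac{M_{q_*}}\gamma\Big)=\frac12\begin{pmatrix}1\\-\gamma/e_*\end{pmatrix}\begin{pmatrix}1&-e_*/\gamma\end{pmatrix}.
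\]
It has norm $u/\gamma$, and its range is spanned by $(\cos\chi,-\sin\chi)$. Parseval's identity and the concentration at $\pm q_*$ therefore give
\[
\frac{\Sigma_{t_c+s}(G)}{\delta(t_c+s)^2}\longrightarrow\Sigma_*(G)=\Big|\sum_j\re(\bar G_je^{-\ii\chi})\,e^{\ii q_*j}\Big|^2=\E_A\langle G,v^A(0)\rangle^2 .
\]
Since $y-\mathsf Tw$ is quadratic in $w$, Eqs.~\eqref{gauss} and \eqref{wv} imply, as $s\to-\infty$,
\begin{equation}
\E\langle G,e^{-\gamma s}v(s)\rangle^2=\Sigma_*(G)+O(e^{\gamma s}),\qquad
\E\,e^{\ii\langle G,e^{-\gamma s}v(s)\rangle}=e^{-\Sigma_*(G)/2}+O(e^{\gamma s}).
\label{limgauss}
\end{equation}
The errors are uniform under translations of $G$.

Let $(\mathsf Kv)_j=\nabla v_{j+1}+\nabla v_{j-1}-2\cos q_*\,\nabla v_j$. This operator commutes with $\mathsf L$ and annihilates constants and all $v^A$. The real and imaginary parts of $(\mathsf Kv)_j$ are thus of the form $\langle G,v\rangle$ with $\sum_jG_j=0$ and $\Sigma_*(G)=0$. So $|\!|\!|\mathsf Kv(s)|\!|\!|_2=O(e^{3\gamma s/2})$, and $\mathsf Kv=0$ by ($*$).

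It follows that $v$ contains only the wave numbers $0$ and $\pm q_*$. For $q_*=\pi$ the additional solution $j(-1)^j$ is excluded by the uniform bound in $j$. On this finite-dimensional space, the only solutions of $\dot v=\mathsf Lv$ that decay as $s\to-\infty$ are those of Eq.~\eqref{vA}. Hence $v=v^A$ for some random $A$.

Let $s\to-\infty$ in Eq.~\eqref{limgauss} along values with $e^{\ii\omega s}=1$. This shows that $\langle G,v^A(0)\rangle$ is a centered Gaussian variable of variance $\Sigma_*(G)$ for every admissible $G$. The differences $\nabla v_j^A(0)$ determine $A$ linearly, so $A$ has the distribution stated in Result 2. For $q_*=\pi$ this applies to $\re A$, which is all that enters.

\emph{4. Identification of the trajectory.} Fix $A_0$. Let $d=z-Z^A$ on the event $|A|\le A_0$, and $d=0$ otherwise. Both $z-1$ and $Z^A-1$ solve Eq.~\eqref{duhamel} with the same $v$. H\"older's inequality gives
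\[
|\!|\!|d(s)|\!|\!|_p\le C\int_{-\infty}^s\sqrt{1+s-s'}\;e^{\gamma(s-s')}\,e^{\gamma s'}|\!|\!|d(s')|\!|\!|_{2p}\,ds' .
\]
Starting from $|\!|\!|d(s)|\!|\!|_p=O(e^{\gamma s})$, induction shows that $|\!|\!|d(s)|\!|\!|_p=O(e^{n\gamma s})$ for all $n$ and $p$.

On the same event set $Q_j=|d_j|^2+(|z_j|^2-|Z_j^A|^2)^2$, and set $Q_j=0$ otherwise. There $Z^A$ is uniformly bounded for $s\le s_1$. The interaction contributes to $\dot d_j$ the terms
\[
-\ii u(|z_j|^2-1)d_j-\ii u(|z_j|^2-|Z_j^A|^2)Z_j^A ,
\]
of which the first does not change $|d_j|$. Also, $|d_j|^2=|z_j|^2-|Z_j^A|^2-2\re(\overline{Z^A_j}d_j)\le C\sqrt{Q_j}$. The bond currents $J_j$ of $z$ and $Z^A$ therefore differ by at most $C\sqrt{Q_j+Q_{j+1}}$. Consequently $\dot Q_j\le C(Q_{j-1}+Q_j+Q_{j+1})$, and
\[
\sup_j\E Q_j(s)\le e^{C(s-s')}\sup_j\E Q_j(s').
\]
The right-hand side tends to zero as $s'\to-\infty$, because $d$ decays faster than any exponential. Since $A_0$ is arbitrary, $z=Z^A$ almost surely.

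All subsequential limits thus agree on number-conserving observables. Reordering a fixed polynomial changes its expectation by $O(h)$. This proves Eq.~\eqref{R2}.

\emph{5. Variance of the current.} We have $\langle\hat I^2\rangle_t=N_s^{-1}\sum_m\E_t[J_0J_m]+O(h)$. Apply step 2 to the pair of sequences $(z_j,z_{j+m})_{j\in\mathbb Z}$, with $m$ drawn uniformly from the ring. By steps 3 and 4, the limit is a pair $(Z^A,Z^{A'})$ up to phases. It remains to show that the two amplitudes are independent.

Use Eq.~\eqref{gauss} for the test vector $G_j+G'_{j-m}$, whose associated $f$ has $\ell^1$ norm bounded uniformly in $m$. The variance is $\Sigma_t(G)+\Sigma_t(G')+\sum_qc_qe^{\ii qm}$, with $|c_q|\le C(1+\|e^{tM_q}\|^2)/N$. By Parseval's identity and Eq.~\eqref{symbol}, the mean square over $m$ of the cross term, divided by $\delta^4$, is
\[
\delta^{-4}\sum_q|c_q|^2\le C\Big(\sum_qe^{2(\gamma_q-\gamma)t}\Big)^{-1}\le C\frac{\sqrt t}{N_s}.
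\]
The last step uses the lower bound in Eq.~\eqref{laplace}. At $t=t_c+s$ this tends to zero if $N_s/\sqrt{\ln\rho}\to\infty$. The joint characteristic function then factorizes up to $O(e^{\gamma s})$, and letting $s\to-\infty$ as in step 3 gives independence. Therefore $\langle\hat I^2\rangle_{t_c+s}\to\mathcal I(s)^2$, which completes the proof of Result 2.

\end{document}
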